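\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sch}{\mathsf S}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ip}[1]{\langle #1\rangle}

\title[Getzler's Laplacian and tournaments]{Getzler's Laplacian formula by the
Leibniz rule,\\ and its homology by counting cyclic triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a symplectic vector space. Getzler expressed the Laplacian of the
Lie algebra $(H\otimes V)\oplus\Sym^2V$ through Casimir operators, and deduced
its homology in a stable range when $\dim H=2$. We give short proofs of both
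theorems. The first reduces to an equality of two derivations, which is checked
on two kinds of generator. For the second, we show that the eigenvalues of the
Laplacian count cyclic triangles in tournaments. The whole homology is then
read off from the transitive tournaments, without Kostant's theorem.
\end{abstract}

\maketitle

\section{Statements and earlier work}

We work over a field of characteristic zero. Let $H$ have a symplectic basis
$p_1,q_1,\dots,p_g,q_g$, with $\ip{p_a,q_a}=1$, and let $V$ have a basis
$v_1,\dots,v_r$. Put $U=H\otimes V$ and write $hx$ for $h\otimes x$. Consider
the Lie algebra
\[
L=U\oplus\Sym^2V,\qquad [hx,h'y]=\ip{h,h'}\,xy,\qquad \Sym^2V\text{ central}.
\]
Its Chevalley--Eilenberg complex is $K=\Lambda L$, with differential
\[
\partial(z_1\wedge\dots\wedge z_n)=\sum_{i<j}(-1)^{i+j+1}[z_i,z_j]\wedge
z_1\wedge\cdots\widehat{z_i}\cdots\widehat{z_j}\cdots\wedge z_n .
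\]
Let $\delta$ be the odd derivation of $K$ given by
\[
\delta U=0,\qquad
\delta(xy)=-\sum_a\bigl(p_ax\wedge q_ay-q_ax\wedge p_ay\bigr).
\]
This is the operator $\partial^*$ of \cite{Get}, with the same sign. The
Laplacian is $\Delta=\partial\delta+\delta\partial$.

The Lie algebra $\fl=\fsp(H)\oplus\fgl(V)$ acts on $K$ by even derivations
that commute with $\partial$. Let $E_{ij}$ be the matrix units of $\fgl(V)$,
and let $X_\gamma,X^\gamma$ be dual bases of $\fsp(H)$ for the form
$\frac12\tr(XY)$. The Casimir and degree operators, normalized as in
\cite{Get}, are
\[
C_H=\sum X_\gamma X^\gamma,\qquad C_V=\sum E_{ij}E_{ji},\qquad D=\sum E_{ii}.
\]

\begin{theorem}[{\cite[Theorem 5.1]{Get}}]\label{lap}
For all $g$ and $r$,
$\ \Delta=\frac12\bigl(C_H+C_V-(r+2g+1)D\bigr)$.
\end{theorem}

Let $\HH_{k,\ell}$ be the homology of $K$ at
$\Lambda^kU\otimes\Lambda^\ell\Sym^2V$, and let $\Sch^\lambda$ denote a Schur
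functor. Let $\mathcal P_\ell$ be the set of partitions of $2\ell$ with
Frobenius symbol $(\alpha_1+1,\dots,\alpha_d+1\mid\alpha_1,\dots,\alpha_d)$.
Thus $\alpha_1>\dots>\alpha_d\ge0$ and $\sum(\alpha_i+1)=\ell$. Partitions are
added row by row.

\begin{theorem}\label{one}
Let $g=1$. For $\lambda\in\mathcal P_\ell$ and $m\ge0$, put
$b=\#\{i:\alpha_i\ge m\}$. Then
\[
\HH_{k,\ell}\cong
\bigoplus_{\substack{\lambda\in\mathcal P_\ell,\ m\ge0\\ m+2b=k}}
\Sym^mH\otimes\Sch^{\lambda+(2^b,1^m)}V .
\]
\end{theorem}

\begin{corollary}[{\cite[Theorem 6.2]{Get}}]\label{stable}
Let $g=1$.
\begin{enumerate}
\item[(a)] $\HH_{k,0}\cong\Sym^kH\otimes\Lambda^kV$.
\item[(b)] If $\ell>0$ and $k\le1$, then $\HH_{k,\ell}=0$, except that
$\HH_{1,1}\cong H\otimes\Sym^3V$.
\item[(c)] If $k\ge\ell+2$, then $\HH_{k,\ell}\cong
\bigoplus_{\lambda\in\mathcal P_\ell}\Sym^kH\otimes\Sch^{\lambda+(1^k)}V$.
\end{enumerate}
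\end{corollary}

Getzler's $H_n(\mathsf L_{\mathsf H})(n+\ell)$ is the symmetric group module
corresponding to the functor $V\mapsto\HH_{n-\ell,\ell}$. His side condition
$k\ge\alpha_1+1$ is automatic in (c). The exception in (b) is missing from his
Theorem 6.2 as printed, but appears in his introduction.

\subsection*{The known proofs}
Following Sigg \cite{Sigg}, Getzler proves Theorem \ref{lap} by expanding each
of $\Delta$, $C_V$ and $C_H$ as a quartic expression in exterior
multiplications and contractions. For Corollary \ref{stable} he uses Hodge
theory, the decomposition of $\Lambda(H\otimes V)$, the plethysm
$\Lambda^\ell\circ\Sym^2$, and Casimir estimates on tensor products.

The strongest known result is due to Sam \cite{Sam}, who computed the homology
for every $g$. His first proof identifies $L$ with the nilradical of a parabolic
subalgebra of $\fsp_{2g+2r}$, applies Kostant's theorem \cite{Kos}, and works
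out the Weyl group combinatorics. His second uses stable representation theory
and the homology of Littlewood complexes. The same identification makes
Theorem \ref{lap} a case of Kostant's Laplacian formula
\cite[Theorem 5.7]{Kos}.

A known way to shorten Laplacian computations is to note that $\Delta$ has
order two, and so is determined on $\Lambda^1$ and $\Lambda^2$ \cite{FW,Wei}.
Carnahan and Urano \cite[Theorem 4.11]{CU} combine this with a recursion on
brackets with generators. For our $L$, the order-two reduction leaves five
summands on which to compare the two sides of Theorem~\ref{lap}.

\subsection*{What is new}
The contribution is the proofs. The homology itself, including the content of
Theorem \ref{one}, is determined in another notation in \cite{Sam}.
\begin{itemize}
\item For Theorem \ref{lap} we commute both sides with multiplication by one
element of $U$. This gives two derivations, which are compared in the two lines
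\eqref{checkU} and \eqref{checkZ}. No quartic operator is expanded, and no
ambient simple Lie algebra is needed.
\item For the homology we keep Kostant's plan of showing that the weights with
eigenvalue zero have multiplicity one. We carry it out with a single count, the
Kendall--Babington Smith formula \cite{KB} for cyclic triangles. This replaces
the Hodge theory, plethysm and estimates of \cite{Get}, and also the use of
Kostant's theorem and Weyl groups in \cite{Sam}. It works for every $g$
(Theorem \ref{all}). The idea of encoding sets of roots as tournaments comes
from proofs of denominator identities by Gessel \cite{Ges} and Bressoud
\cite{Bre}.
\end{itemize}

\subsection*{What is assumed}
We use only textbook highest weight theory \cite{FH}. The $\fl$-module $K$ is
completely reducible. We write weights as
$(\nu;\mu)\in\mathbb Z^g\times\mathbb Z^r$, where $p_a$ and $v_i$ have the unit
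vectors as weights and $q_a$ has the weight opposite to $p_a$. The module
$\Sch^\mu V$ is irreducible of highest weight $\mu$ if $\mu$ has at most $r$
rows, and is zero otherwise. On an irreducible module of highest weight
$(\nu;\mu)$,
\begin{equation}\label{eig}
C_H=\sum_a\nu_a(\nu_a+2g+2-2a),\quad
C_V=\sum_i\mu_i(\mu_i+r+1-2i),\quad D=\sum_i\mu_i .
\end{equation}

\section{The Laplacian}

We recall the expansion $h=\sum_a(\ip{h,q_a}p_a-\ip{h,p_a}q_a)$ and the two
standard identities
\begin{equation}\label{swap}
\begin{aligned}
\sum E_{ij}x\otimes E_{ji}y&=y\otimes x,\\
\sum X_\gamma h\otimes X^\gamma h'&=h'\otimes h
-\ip{h,h'}\sum_a(p_a\otimes q_a-q_a\otimes p_a).
\end{aligned}
\end{equation}
The first is immediate. For the second, fix $t\in H$. The element
$Y=\ip{t,\cdot}h+\ip{h,\cdot}t$ of $\fsp(H)$ satisfies
$\frac12\tr(XY)=\ip{t,Xh}$ for all $X\in\fsp(H)$. So applying $\ip{t,\cdot}$ to
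the first tensor factor gives $Yh'$ on both sides.

\begin{proof}[Proof of Theorem \ref{lap}]
Let $C$ be the right-hand side, and let $u=hx\in U$. Extend $\ad_u$ to an even
derivation of $K$. For $w\in K$, the definitions give
\begin{equation}\label{cartan}
\partial(u\wedge w)=\ad_uw-u\wedge\partial w,\qquad
\delta(u\wedge w)=-u\wedge\delta w .
\end{equation}
Also $Cu=0$, since $C_H=2g+1$, $C_V=r$ and $D=1$ on $U$. Hence \eqref{cartan}
and the Leibniz rule give, respectively,
\begin{align*}
\Delta(u\wedge w)&=u\wedge\Delta w+Aw,&
Aw&=\delta\ad_uw-\ad_u\delta w,\\
C(u\wedge w)&=u\wedge Cw+Bw,&
Bw&=\sum X_\gamma u\wedge X^\gamma w+\sum E_{ij}u\wedge E_{ji}w .
\end{align*}
Both $A$ and $B$ are odd derivations: $A$ is the commutator of an odd and an
even derivation, and $B$ is a sum of odd elements times even derivations. The
algebra $K$ is generated by the elements $h'y$ and $y^2$. On these,
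\eqref{swap} gives
\begin{align}
B(h'y)&=h'x\wedge hy+\ip{h,h'}\delta(xy)+hy\wedge h'x
=\ip{h,h'}\delta(xy)=A(h'y),\label{checkU}\\
A(y^2)&=2\sum_a\bigl(\ip{h,p_a}\,xy\wedge q_ay+\ip{h,q_a}\,p_ay\wedge xy\bigr)
=2\,hy\wedge xy=B(y^2).\label{checkZ}
\end{align}
So $A=B$, and $\Delta-C$ commutes with multiplication by every $u\in U$.

The operator $\Delta-C$ also commutes with $\partial$, because $\partial^2=0$
and $\partial$ is $\fl$-equivariant. By \eqref{cartan} it commutes with
$\ad_u$. It therefore commutes with multiplication by $[u,u']$ for $u'\in U$,
since
\[
[u,u']\wedge w=\ad_u(u'\wedge w)-u'\wedge\ad_uw .
\]
For $g\ge1$ these brackets span $\Sym^2V$. Thus $\Delta-C$ commutes with all
left multiplications. It kills $1$, so it is zero.

(In the degenerate case $g=0$ we have $\Delta=0$. Take $u=x^2$ in the formula
for $C(u\wedge w)$. Then $Cu=0$ and $B(y^2)=4\,xy\wedge xy=0$, so $C=0$ too.)
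\end{proof}

\section{The eigenvalues count cyclic triangles}

Put $N=g+r$ and
\[
\rho=(g,\dots,1;\,-g-1,\dots,-g-r),\qquad
c(\omega)=|\rho|^2-|\omega+\rho|^2,
\]
with the Euclidean norm. By Theorem \ref{lap} and \eqref{eig},
\begin{equation}\label{scalar}
\Delta=-\tfrac12c(\omega)\quad
\text{on every irreducible subquotient of $K$ of highest weight $\omega$.}
\end{equation}

Take $2N+1$ players, seeded from left to right in three blocks:
\[
\bar v_r,\dots,\bar v_1\ \Big|\
p_1,\dots,p_g,\ o,\ q_g,\dots,q_1\ \Big|\ v_1,\dots,v_r .
\]
Let $s\mapsto\bar s$ be the reflection of this list, so that $\bar p_a=q_a$ and
$\bar o=o$. In a \emph{tournament}, each pair of players plays one game. The
\emph{score} of a player is the number of games it wins.

A \emph{monomial} is a wedge product, taken up to sign, of distinct elements of
the basis $p_av_i$, $q_av_i$, $v_iv_j$ $(i\le j)$ of $L$. To a monomial $M$ we
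attach the tournament $T(M)$ in which the earlier seed always wins, apart from
the following upsets:
\begin{itemize}
\item for each factor $sv_i$ of $M$, $s$ beats $\bar v_i$ and $v_i$ beats
$\bar s$;
\item for a factor $v_i^2$ these two games coincide, and in addition $v_i$
beats $o$ and $o$ beats $\bar v_i$.
\end{itemize}
Each game between different blocks is governed by exactly one basis element of
$L$. So $M\mapsto T(M)$ is a bijection onto the tournaments in which
\begin{enumerate}
\item[(i)] games within a block follow the seeding;
\item[(ii)] $s$ beats $t$ if and only if $\bar t$ beats $\bar s$;
\item[(iii)] $v_i$ beats $\bar v_i$ if and only if $v_i$ beats $o$.
\end{enumerate}

\begin{lemma}\label{count}
If $M$ has weight $\omega$, then the scores of $T(M)$ depend only on $\omega$,
and $T(M)$ has exactly $c(\omega)$ cyclic triangles.
\end{lemma}

\begin{proof}
Subtract $N$ from the scores of $p_1,\dots,p_g,v_1,\dots,v_r$. The resulting
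vector is $\rho$ for $M=1$, and each factor of $M$ adds its own weight to it.
So it equals $\omega+\rho$. By (ii), the scores of $s$ and $\bar s$ add up to
$2N$, which determines the other scores.

A triple is not cyclic exactly when one of its members beats the other two.
Hence, as in \cite{KB}, the number of cyclic triangles is
\[
\binom{2N+1}3-\sum_s\binom{\operatorname{score}(s)}2 .
\]
Since $\binom{N+x}2+\binom{N-x}2=N^2-N+x^2$, this is a constant minus
$|\omega+\rho|^2$. It vanishes for $M=1$, so the constant is $|\rho|^2$.
\end{proof}

A tournament without cyclic triangles is a linear order, with each winner
placed above the loser. Call a linear order of the players a \emph{ranking} if
it keeps the order of each block and is reversed by $s\mapsto\bar s$. In a
ranking $o$ is in the middle, so (iii) is automatic. The rankings are therefore
exactly the tournaments $T(M)$ without cyclic triangles. The monomial $M_\pi$
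of a ranking $\pi$ is the product of the basis elements $sv_i$ with $s$ above
$\bar v_i$.

\begin{theorem}\label{all}
For all $g$ and $r$, each $M_\pi$ is a cycle and a highest weight vector. The
homology of $L$ is the direct sum, over all rankings $\pi$, of the irreducible
$\fl$-modules generated by their classes. These modules are nonzero and
pairwise non-isomorphic.
\end{theorem}

\begin{proof}
The operator $\Delta=\partial\delta+\delta\partial$ acts as zero on homology.
By \eqref{scalar}, every highest weight $\omega$ of the homology has
$c(\omega)=0$. It is the weight of some monomial, and by Lemma \ref{count} that
monomial is an $M_\pi$.

Conversely, let $\omega$ be the weight of $M_\pi$. By Lemma \ref{count}, any
monomial of weight $\omega$ gives a linear order with the same scores as $\pi$,
and so equals $M_\pi$. Thus $M_\pi$ spans the $\omega$-weight space of all of
$K$. Since $\partial$ preserves weights and lowers degree, $M_\pi$ is a cycle
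and is not a boundary.

Finally, scores decrease strictly along each block. So both parts of
$\omega+\rho$ are strictly decreasing, and the first part is positive. This
says that $\beta\cdot(\omega+\rho)>0$ for every positive root $\beta$ of $\fl$.
Hence $c(\omega+\beta)<c(\omega)=0$, and by Lemma \ref{count},
$\omega+\beta$ is not a weight of $K$. So $M_\pi$ is a highest weight vector,
and the module of highest weight $\omega$ occurs exactly once in the homology.
\end{proof}

\section{Reading off the case $g=1$}

\begin{proof}[Proof of Theorem \ref{one}]
Write $p,q$ for $p_1,q_1$. A ranking is determined by its part above $o$. For
some $0\le d\le r$, that part is an arbitrary shuffle of the three lists
\[
(p),\qquad(v_1,\dots,v_d),\qquad(\bar v_r,\dots,\bar v_{d+1}).
\]
Let $m$ be the number of players strictly between $p$ and $o$. For $i\le d$,
let $\alpha_i$ be the number of players other than $p$ strictly between $v_i$
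and $o$. Rankings correspond bijectively to the data
\[
0\le m\le r,\qquad r>\alpha_1>\dots>\alpha_d\ge0 .
\]
The factors of $M_\pi$ are as follows.
\begin{itemize}
\item $qv_i$ occurs when $v_i$ is above $p$. This means $i\le d$ and
$\alpha_i\ge m$, that is, $i\le b$.
\item $pv_i$ occurs when $v_i$ is above $q$. Exactly $m$ pairs $v_j,\bar v_j$
lie between $p$ and $q$, so this means $i\le b+m$.
\item $v_iv_j$ with $i\le j$ occurs when $v_i$ is above $\bar v_j$, which forces
$i\le d$. The players counted by $\alpha_i$ are $v_{i+1},\dots,v_d$ and
$\bar v_{d+1},\dots,\bar v_{i+\alpha_i}$. So the condition is $i\le d$ and
$j\le i+\alpha_i$.
\end{itemize}
There are $m+2b$ factors of the first two kinds, of total weight
$(m;(2^b,1^m))$. There are $\sum(\alpha_i+1)$ factors of the third kind. Those
with a given $i$ contribute $\alpha_i+2$ to $\mu_i$ and $1$ to each of the next
$\alpha_i$ coordinates. These numbers are the row lengths of the $i$th diagonal
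hook of $\lambda=(\alpha_1+1,\dots,\alpha_d+1\mid\alpha_1,\dots,\alpha_d)$.

So $M_\pi$ has weight $(m;\lambda+(2^b,1^m))$ and bidegree
$(m+2b,\sum(\alpha_i+1))$. Theorem \ref{all} now gives the terms of the stated
sum with $m\le r$ and all $\alpha_i<r$. The other terms vanish, because their
partitions have more than $r$ rows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{stable}]
Consider a term of Theorem \ref{one} with $b\ge1$. The integers
$\alpha_1+1,\dots,\alpha_b+1$ are distinct and at least $m+1$, so
\[
\ell\ge(m+1)+2(b-1)=k-1\ge1 .
\]
Hence in cases (a), (b) and (c) only terms with $b=0$ occur. These are the terms
with $m=k$ and all $\alpha_i<k$. If $\ell=0$ or $k\ge\ell+2$, every
$\lambda\in\mathcal P_\ell$ qualifies. If $k=0$, only the empty partition does.
If $k=1$, only the empty partition and $(2)$ do.
\end{proof}

\end{document}
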